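\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The existence of edge-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the range of parameters in which the divisibility conditions suffice for the existence of an edge-regular graph. This range includes graphs of constant edge density. We also show that, for each $e\geqslant 2$ and each fixed large $s$, all but finitely many admissible parameter sets belong to an edge-regular graph that has an $e$-regular clique of order $s$ and is not strongly regular. For $e=1$ there are only finitely many such graphs.
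\end{abstract}

\section{Introduction}

Graphs are taken to be finite and simple. A $k$-regular graph on $v$ vertices, with $k>0$, is \textbf{edge-regular} with \textbf{parameters} $(v,k,\lambda)$ if each edge lies in exactly $\lambda$ triangles. It is \textbf{strongly regular} if, in addition, the number $\mu$ of common neighbours of two non-adjacent vertices is constant. We assume throughout that $\lambda\geqslant1$. Counting edges, edges in a neighbourhood, and triangles gives
\begin{equation}\label{eq:div}
2\mid vk,\qquad 2\mid k\lambda,\qquad 3\mid vk\lambda .
\end{equation}

A clique is \textbf{$e$-regular}, or has \textbf{nexus} $e$, if each vertex outside it has exactly $e>0$ neighbours in it. A non-complete edge-regular graph with an $e$-regular clique of order $s$ is a \textbf{Neumaier graph} with parameters $(v,k,\lambda;e,s)$. It is \textbf{strictly Neumaier} if it is not strongly regular. Double counting gives
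\begin{equation}\label{eq:count}
(v-s)e=s(k-s+1),\qquad (k-s+1)(e-1)=(s-1)(\lambda-s+2).
\end{equation}
A tuple of positive integers is \textbf{admissible} if it satisfies \eqref{eq:div} and, when $e$ and $s$ are present, \eqref{eq:count}.

Neumaier~\cite{Neu81} asked whether strictly Neumaier graphs exist, and Greaves and Koolen~\cite{GK18} constructed infinitely many with nexus $1$. Further families with nexus $1$ appear in \cite{ACDKV,ACDKZ,EGKM,GK19}. There are also families whose nexus is a power of $2$ \cite{EGP,EGRZ}, a family with nexus $(q-1)^2/2$ for prime powers $q\equiv3\pmod 4$, $q\geqslant7$ \cite{GT26}, and sporadic examples \cite{GT25}. In all of these families the clique grows with the graph. Small parameter sets and non-existence are studied in \cite{ACDKZ,ADZ}. Behind this work lies a general question.

\medskip
\textbf{Question:} Which admissible parameter sets belong to graphs?
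\medskip

We give an answer in the spirit of Wilson's theorem for block designs~\cite{Wil}. For real $x\geqslant3$, let $f(x)$ be the largest average degree of a graph on at most $x$ vertices in which each edge lies in exactly one triangle. Put $f(x)=2$ for $0<x<3$. Ruzsa and Szemer\'edi~\cite{RS}, using Behrend's sets~\cite{Beh} for the lower bound, proved that
\begin{equation}\label{eq:RS}
x\exp\bigl(-O(\sqrt{\log x})\bigr)\leqslant f(x)=o(x).
\end{equation}
This one function governs edge-regular graphs for every $\lambda$.

\begin{theorem}\label{thm:ERG}
There is an absolute constant $K$ such that the following hold for every admissible triple $(v,k,\lambda)$.
\begin{enumerate}[(i)]
\item If $K\leqslant k/\lambda\leqslant f(v/\lambda)/K$, then there is an edge-regular graph with parameters $(v,k,\lambda)$.
\item If $k/\lambda>Kf(v/\lambda)$, then there is no such graph.
\end{enumerate}
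\end{theorem}

Every edge-regular graph has $k/\lambda>1$, so both ends of the range in (i) are best possible up to the value of $K$. The range contains a positive proportion of all triples with $\lambda<k<v$. In particular, $k$ and $\lambda$ may both be linear in $v$. This is the situation for a regular clique of fixed order and nexus at least $2$, and it leads to our second main result.

\begin{theorem}\label{thm:Neu}
For each $e\geqslant2$ there exists $s_0$ such that every admissible tuple $(v,k,\lambda;e,s)$ with $s\geqslant s_0$ and $k\geqslant s^2$ is the parameter set of a strictly Neumaier graph.
\end{theorem}

There is no upper bound on $k$ here. Nexus $1$ behaves differently.

\begin{theorem}\label{thm:one}
There is an absolute constant $K$ such that the following hold for every admissible tuple $(v,k,\lambda;1,s)$.
\begin{enumerate}[(i)]
\item If $Kk/f(k)\leqslant s\leqslant k/K$, then there is a strictly Neumaier graph with these parameters.
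\item If $s<k/(Kf(k))$, then there is no Neumaier graph with these parameters.
\end{enumerate}
\end{theorem}

Section~\ref{sec:gadget} describes a tripartite graph with $\lambda$ triangles on each edge that is built from one with fewer triangles on each edge. This permits an induction on $\lambda$, which we carry out in Section~\ref{sec:suff}. Regular cliques are added in Section~\ref{sec:clique}, and the non-existence statements are proved in Section~\ref{sec:non}. Section~\ref{sec:end} contains a finiteness dichotomy and two questions.

\section{A parametrised tripartite graph}\label{sec:gadget}

Write $[n]=\{1,\dots,n\}$. The \textbf{depth} of an edge is the number of triangles containing it. A \textbf{$\lambda$-graph} is a graph all of whose edges have depth $\lambda$. It need not be regular and it may have isolated vertices.

Let $U$ be a coclique of order $\lambda$ in a $\lambda$-graph, and let $\Sigma$ be a triangle-free $\lambda$-regular graph on new vertices. Joining all of $U$ to all of $\Sigma$ gives a $\lambda$-graph with $3|E(\Sigma)|$ more edges. We call this attaching a \textbf{cone} with \textbf{apex} $U$ and \textbf{base} $\Sigma$.

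In a tripartite $\lambda$-graph, each neighbourhood induces a $\lambda$-regular bipartite graph. Hence a vertex has equally many neighbours in the two other parts, and we call this number its \textbf{half-degree}. An \textbf{$(N,k,\lambda)$-triad} is a tripartite $\lambda$-graph with parts of size $N$ in which all half-degrees equal $k$.

\begin{lemma}\label{lem:counts}
Let $X_1,\dots,X_p$ be disjoint sets. For $i\ne j$, let $m_{ij}=m_{ji}$ be integers with $0\leqslant m_{ij}\leqslant|X_i||X_j|$, and suppose that $\sum_{j\neq i}m_{ij}=d_i|X_i|$ with $d_i$ an integer. Then there is a graph in which each $X_i$ is a coclique of vertices of degree $d_i$, with $m_{ij}$ edges between $X_i$ and $X_j$.
\end{lemma}
\begin{proof}
Deal the edge-ends at $X_i$ cyclically to its vertices, one $j$ after another. For each pair $i,j$, this prescribes degrees that differ by at most $1$ on each side. To realise them, let the vertices of $X_i$ take successive intervals of a cyclic ordering of $X_j$ that starts with the vertices of larger prescribed degree.
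\end{proof}

\begin{lemma}\label{lem:sigma}
Let $B$ be a set with $|B|\leqslant\lambda$, and let $0\leqslant w\leqslant\lambda$. Suppose that $\lambda$ is odd or $w|B|$ is even. Then there is a triangle-free graph $\Sigma(B,w)$ consisting of the coclique $B$ and five further cocliques of order at most $\lambda+1$, in which the vertices of $B$ have degree $w$ and all other vertices have degree $\lambda$. For even $\lambda$, there is a triangle-free $\lambda$-regular graph of order $5(\lambda+1)$ that is a union of five cocliques.
\end{lemma}
\begin{proof}
Put $S=w|B|$ and choose $N\in\{\lambda,\lambda+1\}$ with $N\lambda\equiv S\pmod 2$. Take sets $Y_0,\dots,Y_4$ of size $N$. Apply Lemma~\ref{lem:counts} with $S$ edges on $BY_0$, with $(N\lambda-S)/2$ edges on each of $Y_0Y_1$, $Y_2Y_3$, $Y_4Y_0$, and with $(N\lambda+S)/2$ edges on each of $Y_1Y_2$, $Y_3Y_4$. For the last statement, take $B=\emptyset$ and $N=\lambda+1$.
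\end{proof}

The following graph is the key to our results.

\begin{proposition}\label{pro:gadget}
Let $M,d,\nu$ be positive integers with $\nu<\lambda$ and $d\leqslant\lambda$, and suppose that an $(M\lambda,d,\nu)$-triad exists. Then there is a tripartite $\lambda$-graph $G(M,d,\nu)$, each of whose parts has the following half-degrees.
\[
\begin{array}{c|cccc}
\text{half-degree}&\lambda+d&3\lambda&3M\lambda&\lambda\\ \hline
\text{number of vertices}&M\nu&M\lambda&\lambda-\nu&2M(3\lambda+\nu)
\end{array}
\]
Each part has at most $11M\lambda$ vertices, and their half-degrees sum to $M\nu d+12M\lambda^2$.
\end{proposition}
\begin{proof}
Let $X_1,X_2,X_3$ be the parts of the triad. Below, a set with subscript $i$ is placed in part $i$, and $\{i,j,l\}=[3]$. Add sets $Z_1,Z_2,Z_3$ of size $\lambda-\nu$, and join $Z_i$ completely to $X_j\cup X_l$. The edges of the triad now have depth $\lambda$, and the new edges have depth $d$.

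Divide each $X_i$ into $M$ groups of size $\lambda$. For each group $X\subseteq X_i$, add new sets $Y_j,Y_l$ of size $y=2\lambda-d+\nu$ and join them completely to $X$. Put $S=(\lambda-\nu)(\lambda-d)$. By Lemma~\ref{lem:counts}, we can add $S$ edges on each of $Z_jY_l$ and $Z_lY_j$, and $y\lambda-S$ edges on $Y_jY_l$, so that each vertex of $Z_j\cup Z_l$ receives $\lambda-d$ of them and each vertex of $Y_j\cup Y_l$ receives $\lambda$. The new triangles are exactly those formed by one of these edges and a vertex of $X$. When all groups have been treated, every edge has depth $\lambda$. The half-degrees are $d+(\lambda-\nu)+y=3\lambda$ on $X_i$, $M(2\lambda-d)$ on $Z_i$, and $\lambda$ on the other $2My$ vertices of part $i$.

Finally, do the following $M$ times for each $i$. Add a set $U_i$ of $\nu$ new vertices, and attach a cone with apex $Z_i\cup U_i$ whose base is bipartite with sides of size $\lambda+d$, placed in parts $j$ and $l$. This raises the half-degree on $Z_i$ to $3M\lambda$ and gives the table, from which the last assertion follows.
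\end{proof}

We call the $M\nu$ vertices of half-degree $\lambda+d$ in each part \textbf{marked}.

\section{Sufficient conditions for edge-regularity}\label{sec:suff}

We first construct triads, and then use them to make a suitable $\lambda$-graph regular. The function $f$ is non-decreasing and satisfies $f(x)\leqslant\max(2,x)$. We need one more property.

\begin{lemma}\label{lem:scale}
If $0<\eta\leqslant1$, then $f(\eta x)\geqslant\eta^2f(x)/4$.
\end{lemma}
\begin{proof}
This is trivial if $\eta x<6$. Otherwise, take a $1$-graph attaining $f(x)$. We may assume that it has more than $n=\lfloor\eta x\rfloor$ vertices. The triangles inside a random set of $n$ vertices form a $1$-graph whose expected average degree is at least $f(x)(n-1)(n-2)/x^2\geqslant\eta^2f(x)/4$.
\end{proof}

\subsection{Edge-regularity for tripartite graphs}

A \textbf{layer} of order $n$ is a tripartite $\lambda$-graph with parts $[n]\times\{i\}$ for $i\in[3]$. The next lemma combines layers by means of the Ruzsa--Szemer\'edi construction~\cite{RS}.

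\begin{lemma}\label{lem:overlay}
Let $L$ be a positive integer, let $m=2^{L+2}$, and let $N\geqslant10m^2$. Suppose that, for each integer $n\geqslant N/(3m)$, there are $L$ layers of order $n$ whose half-degrees sum to $k$ at every vertex. Then an $(N,k,\lambda)$-triad exists.
\end{lemma}
\begin{proof}
Let $m'\in\{m,m+1\}$. On $\mathbb Z_{m'}\times[3]$, take the triangles
\[
\{(x,1),(x+2^j,2),(x+2^{j+1},3)\},\qquad x\in\mathbb Z_{m'},\ j\in[L].
\]
They are edge-disjoint. Their union has no other triangle, because $2^i+2^j\equiv2^{l+1}\pmod{m'}$ forces $i=j=l$. Replace each vertex by a copy of $[n]$ and each triangle with index $j$ by the $j$th layer. The result is an $(m'n,k,\lambda)$-triad. Every integer that is at least $m^2$ is a non-negative integer combination of $m$ and $m+1$, so $N=mn_1+(m+1)n_2$ for some $n_1,n_2\geqslant N/(3m)$. Take the disjoint union of the two corresponding triads.
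\end{proof}

\begin{lemma}\label{lem:base}
There is an absolute constant $K_0$ such that an $(N,a,1)$-triad exists whenever $1\leqslant a\leqslant f(N)/K_0$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:scale} and~\ref{lem:overlay}, it is enough to find two layers of order $n$, with half-degrees summing to $a$, whenever $f(n/14)\geqslant162a$.

Take a $1$-graph with $n_0\leqslant n/14$ vertices and at least $27an_0$ triangles. On average, $2/9$ of the triangles meet all three parts of a random tripartition. Hence there is a tripartite $1$-graph on $n_0$ vertices with exactly $6an_0$ triangles. Repeatedly delete a vertex that lies in fewer than $6a$ triangles, together with the edges of those triangles. This leaves a non-empty $1$-graph with $T\leqslant6an_0$ triangles and at most $T/(2a)$ vertices. Protect $a$ triangles at each vertex, so that at most $T/2$ are protected.

Take $J=\lceil an/(2T)\rceil$ disjoint copies of this graph. Since $an\geqslant2T+2$, we have $JT/2\leqslant\lfloor an/2\rfloor$ and $\lceil an/2\rceil\leqslant JT$. Deleting unprotected triangles therefore gives two tripartite $1$-graphs $G_1,G_2$, with the same parts, that have $an$ triangles in total and all half-degrees at least $a$.

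For each part, list its vertices in $G_1$ and in $G_2$ alternately. Replace each entry by its incidences with triangles, and cut the resulting list into $n$ segments of length $a$. A segment involves at most one vertex of each $G_i$. Send each triangle of $G_i$ to the three segments that contain its incidences. This only splits vertices of $G_i$, so it gives a $1$-graph on the segments. These are the two required layers.
\end{proof}

A function $g$ on $[n]$ is a \textbf{profile} if some layer has half-degree $g(x)$ at $(x,i)$ for all $x$ and $i$. If the three parts of a tripartite $\lambda$-graph have the same multiset of half-degrees, of size at most $n$, then every arrangement of this multiset on $[n]$, padded with zeros, is a profile. The same holds for the multiset of \emph{all} half-degrees of any tripartite $\lambda$-graph on at most $n$ vertices: take three copies with the parts rotated.

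\begin{theorem}\label{thm:triad}
There are absolute constants $K_1,K_2$ such that an $(N,k,\lambda)$-triad exists whenever $K_2\leqslant k/\lambda\leqslant f(N/\lambda)/K_1$.
\end{theorem}
\begin{proof}
Put $L=76$ and $m=2^{L+2}$. Choose $K_1$ large in terms of $m$ and $K_0$, then choose $K_2$ large in terms of $K_1$, and put $M=\lfloor\sqrt{K_2}\rfloor$. By \eqref{eq:RS} we have $f(y)\geqslant y^{0.9}$ for large $y$, so
\begin{equation}\label{eq:M}
f(Mx)\geqslant K_1x\qquad\text{for }1\leqslant x\leqslant8K_2.
\end{equation}

We use induction on $\lambda$, starting from Lemma~\ref{lem:base}. Let $\lambda\geqslant2$ and $n\geqslant N/(3m)$. Lemma~\ref{lem:scale} and the choice of $K_1$ give
\begin{equation}\label{eq:n}
N\geqslant10m^2,\qquad n\geqslant2000k,\qquad f(n/(3\lambda))\geqslant K_0k/\lambda .
\end{equation}
By Lemma~\ref{lem:overlay}, it is enough to write the constant function $k$ on $[n]$ as a sum of $L$ profiles.

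\emph{Step 1: the use of induction.} Let $d$ be an integer with $\lambda/2\leqslant d\leqslant\lambda$. Put $\nu^*=\max(1,\lfloor\lambda/(2K_2)\rfloor)$, so that $\nu^*<\lambda\leqslant4K_2\nu^*$. Let $\nu$ be an integer in $[\nu^*/2,\nu^*]$. Then $1\leqslant d/\nu\leqslant8K_2$, and either $\nu=1$ or $d/\nu\geqslant K_2$. By \eqref{eq:M}, together with Lemma~\ref{lem:base} or the induction hypothesis, an $(M'\lambda,d,\nu)$-triad exists for $M'\in\{M,M+1\}$. Hence so does $G(M',d,\nu)$.

Put $u_0=(2M+1)\nu^*+M^2$. Each integer $u\in[u_0,u_0+\lambda)$ equals $Mx+(M+1)y$ for some integers $x,y\geqslant\nu^*$, and both $x$ and $y$ are sums of integers from $[\nu^*/2,\nu^*]$. Thus some disjoint union $H(d,u)$ of graphs $G(M',d,\nu)$ has exactly $u$ marked vertices in each part. By Proposition~\ref{pro:gadget}, each part has at most $22\lambda u/\nu^*\leqslant176K_2\lambda\leqslant176k$ vertices, and their half-degrees sum to $ud$ modulo $\lambda^2$. We are free to choose the residue of $u$ modulo $\lambda$.

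\emph{Step 2: residues.} Choose integers $d_1,d_2\in[\lambda/2,\lambda]$ with $d_1+d_2\equiv k\pmod\lambda$, and choose $u\equiv n\pmod\lambda$. Form one profile by placing the half-degrees of $H(d_1,u)$, $H(d_2,u)$ and $H(\lambda,u')$ on disjoint subsets of $[n]$, where $u'$ will be chosen shortly. They occupy at most $n/2$ points.

For $i=1,2$, divide the $n-u$ points that do not carry a marked vertex of $H(d_i,u)$ into sets of size $\lambda$. On each set, place the apex of a cone whose base is bipartite with sides of size $\lambda+d_i$. Such a cone has at most $5\lambda$ vertices, with half-degree $\lambda+d_i$ on the apex and $\lambda$ on the base. Hence six profiles accommodate all the cones for each $i$.

The sum $g$ of these $13$ profiles satisfies $g(x)\equiv k\pmod\lambda$ for all $x$. Since $H(\lambda,u')$ contributes $u'\lambda$ to $\sum_xg(x)$ modulo $\lambda^2$, we can choose $u'$ so that $\lambda^2$ divides $\sum_x(k-g(x))$. Let $Z$ be the set of points at which the first profile equals $3M\lambda$ or $3(M+1)\lambda$. Then $|Z|\leqslant n/2$ and
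\begin{equation}\label{eq:g}
0\leqslant g/\lambda-3M\mathbf 1_Z\leqslant27 .
\end{equation}

\emph{Step 3: multiples of $\lambda$.} Let $X\subseteq[n]$ with $|X|\geqslant n/2$, and let $1\leqslant a\leqslant k/\lambda$ be an integer. We claim that some sum of two profiles has the form $\lambda(a\mathbf 1_X+\varepsilon)$, where $\varepsilon$ takes values in $\{0,1\}$, and has total divisible by $\lambda^2$.

Choose $U\subseteq X$ with $|U|<\lambda$ such that $\lambda$ divides $|X\setminus U|$. By \eqref{eq:n} and Lemma~\ref{lem:base}, there is a $(|X\setminus U|/\lambda,a,1)$-triad. Replacing each of its vertices by $\lambda$ non-adjacent twins gives the profile $a\lambda\mathbf 1_{X\setminus U}$. For the second profile, take $a$ copies of $K_{\lambda,\lambda,\lambda}$ that share $|U|$ vertices of the first part and are otherwise disjoint. This graph has at most $3k$ vertices. Its half-degrees are $a\lambda$ at the shared vertices, which we place on $U$, and $\lambda$ elsewhere. They sum to $3a\lambda^2$, which proves the claim.

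Apply the claim with $(X,a)=([n]\setminus Z,3M)$ and with $(X,a)=([n],\lfloor k/\lambda\rfloor-3M-30)$, and subtract the four profiles from $k-g$. By \eqref{eq:g}, the remainder is $\lambda h$, where $h$ takes values in $[30]$ and $\sum_xh(x)=J\lambda$ for an integer $J\geqslant n/\lambda\geqslant30$. List each point $x$ consecutively $h(x)$ times, and deal this list cyclically into $J$ sets. Each set has $\lambda$ distinct points and meets at most $58$ others, so the sets fall into $59$ families of disjoint sets. Placing a copy of $K_{\lambda,\lambda,\lambda}$ on each set writes $\lambda h$ as a sum of $59$ profiles. We have used $13+4+59=L$ profiles.
\end{proof}

\subsection{Edge-regularity for graphs with a prescribed part}

An \textbf{$A$-scaffold} for $(v,k,\lambda)$ is a $\lambda$-graph whose vertex set is a disjoint union $\mathcal C\cup V\cup W$, with $|\mathcal C|+|V|=v$ and $|\mathcal C|\leqslant k$, such that:
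\begin{enumerate}[(i)]
\item each vertex of $\mathcal C$ has degree $k$ and has no neighbour in $W$;
\item the degrees take at most $A$ values;
\item $V$ and $W$ are partitioned into cocliques of order at most $\lambda$, called \textbf{cells}, and there are at most $Av/\lambda$ cells in all;
\item each cell has edges to at most $A$ cells, and its vertices all have the same neighbours in $\mathcal C$, at most $A$ in number.
\end{enumerate}

The vertices of $W$ are auxiliary and will be merged into $V$. The next proof sets aside a reserve to deal with leftover vertices, an idea taken from the absorbing method~\cite{RRS}.

\begin{theorem}\label{thm:complete}
For each $A$ there exists $K$ with the following property. Suppose that $(v,k,\lambda)$ is admissible, has an $A$-scaffold, and satisfies $K\leqslant k/\lambda\leqslant f(v/\lambda)/K$. Then there is an edge-regular graph on $\mathcal C\cup V$ with parameters $(v,k,\lambda)$ that is not strongly regular and has the same edges at $\mathcal C$ as the scaffold.
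\end{theorem}
\begin{proof}
Implied constants depend only on $A$, and $K$ is chosen last. Note that $k\leqslant v/K$. By Lemma~\ref{lem:scale} and Theorem~\ref{thm:triad}, for any fixed $\eta>0$ we may assume that an $(N,d,\lambda)$-triad exists whenever $N\geqslant\eta v$ and $k/100\leqslant d\leqslant k$. All triads below are of this kind.

\emph{Step 1: congruences.} We first arrange that the number $E$ of edges satisfies $2E\equiv vk\pmod3$. If $3\nmid\lambda$, then both sides are divisible by $3$. Suppose that $\lambda=3l$. The complete $5$-partite graph with parts of size $l$ and the tensor product $K_5\times K_{l+2}$ are $5$-colourable $\lambda$-graphs, with $10l^2$ and $10(l+1)(l+2)$ edges respectively. One of these numbers is prime to $3$, and we add at most two copies of that graph to $W$.

Call a vertex \emph{wrong} if it lies in $W$ and has odd degree, or lies in $V$ and has degree not congruent to $k$ modulo $2$. Since $vk$ is even, the number of wrong vertices is even. If $\lambda$ is odd there are none, because $k$ and all degrees in a $\lambda$-graph are then even. Let $\lambda$ be even, and let $U_1,U_2$ be disjoint cocliques of the same order, at most $\lambda$. Add a set $Z$ of $\lambda-|U_1|$ new vertices, and attach cones with apexes $Z\cup U_1$ and $Z\cup U_2$ and bases of order $5(\lambda+1)$. This changes the parity of the degrees on $U_1\cup U_2$, gives the new vertices even degree, and preserves $E$ modulo $3$. Do this once within each cell so as to leave at most one wrong vertex there, and then do it to the remaining wrong vertices in pairs. With all new vertices placed in $W$, we obtain an $A_1$-scaffold with $A_1=O(1)$ and no wrong vertices.

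\emph{Step 2: merging $W$ into $V$.} Call a cell of $V$ a \emph{host} if it has at least $\lambda/(4A_1)$ vertices. There are at least $v/(2\lambda)$ hosts. Cut the cells of $W$ into at most $4A_1^2v/\lambda$ cells of order at most $\lceil\lambda/(4A_1)\rceil$. Take these cells $X$ in turn, and identify $X$ with a subset of a host that is currently at distance at least $4$ from $X$ and has been used fewer than $16A_1^2$ times. Such an identification merges no edges and creates no triangles.

A suitable host always exists. At most $v/(4\lambda)$ hosts have reached the limit, and each cell has edges to $O(1)$ cells throughout. A path of length at most $3$ from $X$ to a host can meet $\mathcal C$ only in its third vertex. There are $O(1)$ choices for that vertex, and each is adjacent to $O(k/\lambda)$ hosts. Thus only $O(k/\lambda)<v/(4\lambda)$ hosts are too close to $X$.

We obtain a $\lambda$-graph $\Delta$ on $\mathcal C\cup V$ whose degrees on $V$ are $O(\lambda)$. The \emph{demands} $d(x)=(k-\deg_\Delta x)/2$, for $x\in V$, are integers in $[k/3,k/2]$. They take $O(1)$ values and their sum is divisible by $3$.

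\emph{Step 3: meeting most demands.} The \emph{footprint} of $x\in V$ consists of its cell, the cells having an edge to that cell, and its neighbours in $\mathcal C$. Footprints have at most $A_2=O(1)$ elements, and each element lies in at most $k$ footprints. Call two vertices \emph{separated} if their footprints are disjoint. They are then at distance at least $3$ in $\Delta$. It is enough to find a $\lambda$-graph $\Theta$ on $V$, with degrees $2d(x)$, such that
\begin{enumerate}[(a)]
\item vertices adjacent in $\Theta$ are separated, and
\item each neighbourhood in $\Theta$ is a coclique of $\Delta$.
\end{enumerate}
Indeed, $\Delta$ and $\Theta$ are then edge-disjoint and no triangle uses edges of both.

Colour the cells with $O(1)$ colours so that cells joined by an edge have different colours. Partition $V$ into \emph{classes} according to colour and demand. There are $O(1)$ classes, and each is a coclique of $\Delta$.

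Fix $M$ and $\theta>0$, and let $Y\subseteq V$ with $|Y|\geqslant\theta v$. Give the cells and the vertices of $\mathcal C$ independent uniform labels from $[M]$. Let $Y_j$ be the set of vertices of $Y$ whose whole footprint has label $j$. Then $|Y_j|$ has mean at least $M^{-A_2}\theta v$ and variance at most $A_2kv\leqslant A_2v^2/K$. By Chebyshev's inequality, for large $K$ some labelling satisfies
\begin{equation}\label{eq:label}
|Y_j|\geqslant M^{-A_2}\theta v/2\qquad\text{for all }j\in[M].
\end{equation}
Vertices in different sets $Y_j$ are separated.

Fix $M\equiv1\pmod3$ with $M\geqslant\max(40,6(A_2+1))$, and apply \eqref{eq:label} to a largest class, whose demand we call $d^*$. This gives a labelling $\ell$ and subsets $R_1,\dots,R_M$ of that class, of a common size $n=\Omega(v)$ divisible by $3$, such that the footprints of vertices in $R_j$ carry only the label $j$. Their union is the \emph{reserve}.

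Now fix a small $\theta>0$. Implied constants will not depend on it. While some class has at least $\theta v$ unused vertices outside the reserve, apply \eqref{eq:label} to them with three labels. Put into $\Theta$ a triad on three mutually separated subsets of size $\lceil3^{-A_2}\theta v/2\rceil$, with half-degree equal to their demand. These triads satisfy (a) and (b). The set $U$ of unused vertices that remain outside the reserve has size $O(\theta v)$, and its total demand is divisible by $3$.

\emph{Step 4: absorbing $U$.} Put $a_0=\lceil k/100\rceil$. For $x\in U$, write $d(x)=3a(x)+3a_0+\rho(x)$ with $\rho(x)\in\{0,1,2\}$. Give $x$ six \emph{tokens}: three of value $a(x)$, $\rho(x)$ of value $a_0+1$, and $3-\rho(x)$ of value $a_0$. There are $O(1)$ values, all in $[k/100,k/6]$, and the number of tokens of each value $a$ is a multiple of $3$, say $3u_a$. Divide the tokens of value $a$ into three groups of size $u_a$. Divide the groups into $O(1)$ \emph{batches}, so that the tokens of a batch have distinct owners, which lie in one class and have the same set of $\ell$-labels on their footprints.

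Put $N=|U|+\lceil\theta v\rceil$. An \emph{$a$-grid} is a $3\times3$ array of sets of size $N$, with a triad of half-degree $a$ on each row and a triad of half-degree $d^*-a$ on each column. Each triangle lies in a row or a column, so this is a $2d^*$-regular $\lambda$-graph. It is $3$-colourable.

For each value $a$, form a \emph{hub}. This is an $a$-grid modified so that the triad on the first row has parts of size $N+u_a$, with the extra vertices lying in no column. For each batch of value $a$, form a \emph{connector} from an $a$-grid as follows. In one of the nine sets, choose a vertex for each token of the batch. Split it into a \emph{row end}, which keeps the edges in its row, and a \emph{column end}, which keeps those in its column. The unsplit vertices are \emph{inner}. Identify the row ends with the owners of the tokens. Identify the column ends coming from the $i$th group of value $a$ bijectively with the extra vertices in the $i$th set of the first row of the hub.

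In the resulting graph $Q$, each $x\in U$ has degree $2d(x)$. The other vertices have degree $2d^*$, and there are $9N$ of them for each hub and each connector, so $O(\theta v)$ in all. Each edge of a connector contains an inner vertex, and no inner vertex is adjacent to ends of both kinds. The row ends of a connector form a coclique of $Q$, and so do its column ends. Hence the identifications merge no edges and create no triangles, and $Q$ is a $\lambda$-graph.

Colour the hubs properly with three colours, and the inner vertices with three others. Allot $A_2+1$ labels to each colour, disjointly. Embed the vertices of $Q$ outside $U$ injectively in the reserve, sending each to a set $R_j$ with $j$ allotted to its colour. For an inner vertex, choose a label $j$ that does not occur on the footprints of the owners of its batch. If $\theta$ is small, this uses at most $n/(12M)$ vertices. Condition (a) holds by construction. Each neighbourhood in $Q$ either lies in the reserve, or consists of inner vertices of one connector and owners of its batch. In both cases it is a coclique of $\Delta$, so (b) holds. Add $Q$ to $\Theta$.

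\emph{Step 5: the rest of the reserve.} Let $n_j$ be the number of unused vertices of $R_j$, with indices modulo $M=3p+1$. Since $3$ divides $\sum_jn_j$, the numbers
\[
x_j=\frac13\sum_{i=1}^Mn_i-\sum_{i=0}^{p-1}n_{j+1+3i}
\]
are integers. They satisfy $x_j+x_{j+1}+x_{j+2}=n_j$ and $x_j\geqslant n/3-n/36$. We can therefore cover the unused vertices by disjoint $(x_j,d^*,\lambda)$-triads, where the $j$th has its parts in $R_{j-2}$, $R_{j-1}$ and $R_j$. This completes $\Theta$, and $\Delta\cup\Theta$ is edge-regular with parameters $(v,k,\lambda)$.

A part of one of these last triads is a coclique of $\Delta\cup\Theta$ of order at most $v/40$. From any of its vertices, $2d^*(d^*-1)$ paths of length $2$ in the triad return to that part. Hence some non-adjacent pair has more than $2k^2/v$ common neighbours. A strongly regular graph would have $\mu=k(k-\lambda-1)/(v-k-1)<2k^2/v$.
\end{proof}

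The edgeless graph on $v$ vertices, with $\mathcal C=W=\emptyset$, is a $2$-scaffold. This proves Theorem~\ref{thm:ERG}(i).

\section{On having a regular clique}\label{sec:clique}

Let $(v,k,\lambda;e,s)$ be admissible. We construct a scaffold in which $\mathcal C$ is a clique of order $s$ and each vertex of $V$ has $e$ neighbours in $\mathcal C$. Put $r=k-s+1$ and $\Lambda=\lambda-s+2$. By \eqref{eq:div} and \eqref{eq:count},
\begin{equation}\label{eq:parity}
(\lambda-e+1)r=k\lambda-(s-1)(2\lambda-s+2)\equiv0\pmod2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}(i)]
Here $\lambda=s-2$, $v=s(r+1)$, and $\lambda r$ is even. Give each $z\in\mathcal C$ its own set of $r$ vertices of $V$. Cover this set by disjoint triangle-free $\lambda$-regular graphs, in the same way for each $z$: one of order $5(\lambda+1)$ if $r$ is odd, one bipartite graph with sides of size in $[\lambda,2\lambda)$, and copies of $K_{\lambda,\lambda}$. Make each of them the base of a cone whose apex consists of $z$ and $\lambda-1$ new vertices of $W$. This is an $A$-scaffold for an absolute constant $A$. We have $k/\lambda\geqslant K$ and $v/\lambda\geqslant k/2$, so Lemma~\ref{lem:scale} gives $f(v/\lambda)\geqslant f(k)/16\geqslant Kk/(48\lambda)$. For large $K$, Theorem~\ref{thm:complete} applies.
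\end{proof}

For $e\geqslant2$ we need two classical results.

\begin{theorem}[Wilson~\cite{Wil}]\label{thm:wilson}
\begin{enumerate}[(i)]
\item Fix $e\geqslant2$ and $\Lambda_0\geqslant1$. A $2$-$(h,e,\Lambda_0)$ design, possibly with repeated blocks, exists for all sufficiently large $h$ such that $(e-1)\mid\Lambda_0(h-1)$ and $e(e-1)\mid\Lambda_0h(h-1)$.
\item Fix a set $\mathcal K$ of integers greater than $1$. The edges of $K_s$ can be partitioned into cliques with orders in $\mathcal K$ for all sufficiently large $s$ such that $\gcd\{h-1:h\in\mathcal K\}$ divides $s-1$ and $\gcd\{h(h-1):h\in\mathcal K\}$ divides $s(s-1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sauer and Spencer~\cite{SS}]\label{thm:SS}
Two graphs of order $n$, with maximum degrees $\Delta_1$ and $\Delta_2$, have edge-disjoint copies on the same $n$ vertices if $2\Delta_1\Delta_2<n$.
\end{theorem}

\begin{lemma}\label{lem:F}
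Fix an even integer $\delta>0$. For all sufficiently large $n$ with $3\mid n\delta$, there is a $\delta$-regular $1$-graph of order $n$.
\end{lemma}
\begin{proof}
If $3\mid n$, use Lemma~\ref{lem:base}. Otherwise $6\mid\delta$, and we add one or two vertices to such a graph, one at a time, as follows. Choose $\delta/3$ triangles at pairwise distance at least $3$, and delete their edges. Pair these triples, and join paired triples by perfect matchings. Then join a new vertex to all $\delta$ of their vertices.
\end{proof}

We also need a way to move missing triangles from one set of edges to another. A \textbf{port} is a pair $(X,B)$ of disjoint, completely joined cocliques of order at most $\lambda$, where $X$ may be empty. Let $w$ be as in Lemma~\ref{lem:sigma}. To \textbf{reflect} the port with \textbf{weight} $w$, extend $B$ by new vertices to a copy of $\Sigma(B,w)$, add a new coclique $X'$ of order $\lambda-|X|$, and join all of $X\cup X'$ to all of $\Sigma(B,w)$. We call $X'$ the \textbf{image}. The new triangles are exactly those formed by an edge of $\Sigma(B,w)$ and a vertex of $X\cup X'$. Consequently:
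\begin{itemize}
\item the edges between $X$ and $B$ gain depth $w$, and other old edges gain nothing;
\item the edges between $X'$ and $B$ have depth $w$, and other new edges have depth $\lambda$.
\end{itemize}
Several ports $(X_i,B_i)$ with equal $|X_i|$ can be reflected with a common image $X'$, provided that $\bigcup B_i$ is a coclique disjoint from every $X_i$. The same description applies, except that the depth of an edge from $X'$ to a vertex $b\in\bigcup B_i$ is the sum of the weights of the ports with $b\in B_i$.

\begin{proof}[Proof of Theorem~\ref{thm:Neu}]
Implied constants depend only on $e$. Put $\delta=e(e-1)$, $\Lambda_0=\gcd(\Lambda,\delta)$ and $m=\Lambda/\Lambda_0$. Since $k\geqslant s^2$, equation \eqref{eq:count} gives $\Lambda\geqslant s$. Hence $\lambda\leqslant2\Lambda$, and
\[
m\leqslant\lambda\leqslant2e^2m,\qquad \frac{s}{2e}\leqslant\frac k\lambda\leqslant s,\qquad \frac v\lambda\geqslant\frac{s^2}{4e^2}.
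\]
By \eqref{eq:RS}, the inequalities in Theorem~\ref{thm:complete} hold for any fixed $K$ once $s$ is large. It is therefore enough to construct a suitable $O(1)$-scaffold.

\emph{Step 1: the edges at $\mathcal C$.} Fix $h_0$ large in terms of $e$. The set of integers $h\geqslant h_0$ with $h\equiv s\pmod{6\delta}$ contains $s$. It has a finite subset $\mathcal K$, depending only on $e$ and the residue of $s$, for which the two greatest common divisors in Theorem~\ref{thm:wilson}(ii) are unchanged. So, for large $s$, we can partition the edges of the clique $\mathcal C$ into cliques $H$ with $|H|\in\mathcal K$.

By \eqref{eq:count}, we have $(e-1)\mid\Lambda(s-1)$ and $\delta\mid\Lambda s(s-1)$. These relations remain true with $\Lambda_0$ in place of $\Lambda$ and $h=|H|$ in place of $s$. Hence $H$ carries a $2$-$(h,e,\Lambda_0)$ design $D$. Put the set $V_H=D\times\mathbb Z_m$ into $V$, and join $(B,a)$ to the $e$ points of the block $B$. When this has been done for every $H$, we have $|V|=v-s$, each vertex of $\mathcal C$ has degree $k$, and each edge of $\mathcal C$ has depth $s-2+\Lambda=\lambda$.

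From now on we treat each $H$ separately, making identical choices for cliques of the same order. All further vertices are placed in $W$. For $z\in H$, let $D_z$ be the set of the $r_0=\Lambda_0(h-1)/(e-1)$ blocks through $z$, and put $V_z=D_z\times\mathbb Z_m$. Since $h\equiv s\pmod{6\delta}$, we have $r_0m\equiv r\pmod 2$. Using \eqref{eq:parity}, we obtain
\begin{equation}\label{eq:local}
2\mid(\lambda-e+1)r_0m,\qquad \delta|V_H|=\Lambda h(h-1)\equiv\lambda s(s-1)\pmod3 .
\end{equation}

\emph{Step 2: the neighbourhoods of $\mathcal C$.} The circulant on $\mathbb Z_{r_0}$ with differences $\pm1,\pm3,\dots,\pm(4e^2-1)$ is triangle-free for large $h_0$. For each $z\in H$ in turn, place a copy of it on $D_z$. Avoid pairs of blocks that share a second point, and pairs that have a common neighbour in the union of the earlier copies. Each block lies in at most $e^3+16e^6$ such pairs, so Theorem~\ref{thm:SS} allows this for large $h_0$. The union of all the copies is triangle-free. Indeed, the latest copy used by a triangle cannot supply exactly one of its edges. If it supplies two, then all three blocks contain $z$, and the third edge belongs to that copy as well.

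Use the copy on $D_z$ to identify $V_z$ with $\mathbb Z_{r_0}\times\mathbb Z_m$. For each positive difference $t$ of the circulant and each non-zero $\beta\in\mathbb Z_m$, the edges $(j,a)\sim(j+t,a+\beta)$ form a $2$-factor. These $2e^2(m-1)\geqslant\lambda/2$ factors are edge-disjoint. If $r_0m$ is even, the factor with $t=\beta=1$ has even cycles and so contains a perfect matching. By \eqref{eq:local}, we can select a $(\lambda-e+1)$-regular graph $L_z$ on $V_z$ from these edges.

Add the graphs $L_z$, and join a new coclique $Z_z$ of order $\lambda-1$ completely to each $V_z$. An edge from $z$ to $V_z$ now has depth $(e-1)+(\lambda-e+1)=\lambda$. The common neighbours of an edge of $L_z$ are $z$ and the vertices of $Z_z$. Thus every edge has depth $\lambda$, apart from those between $Z_z$ and $V_z$, which have depth $\lambda-e+1$.

\emph{Step 3: the missing triangles.} Partition $V_H$ into cocliques $X_j$ as follows. If $m$ is even, use the sets $\{B\}\times\mathbb Z_m$. If $m$ is odd, use $D\times\{0\}$ and the sets $\{B\}\times(\mathbb Z_m\setminus\{0\})$. For large $s$, each has order at most $\lambda$. If $\lambda$ and $e$ are both even, then $r_0m$ is even by \eqref{eq:local}, so every $|X_j\cap V_z|$ is even. As $\delta$ is even, all the reflections below satisfy the parity condition of Lemma~\ref{lem:sigma}.

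For each $j$, reflect the ports $(Z_z,X_j\cap V_z)$, for $z\in H$, with weight $e-1$ and a common image $\{y_j\}$. The only edges not of depth $\lambda$ are now those between $y_j$ and $X_j$, which have depth $\delta$. Reflect $(X_j,\{y_j\})$ with weight $\lambda-\delta$ and image $X_j'$. Then reflect $(X_j',\{y_j\})$ with weight $\delta$ and image $X_j''$. The exceptional edges now join $y_j$ to $X_j''$ and have depth $\delta$, where $|X_j''|=|X_j|$.

We may create a further set $X_j''$ of this kind, of order $\lambda$, by adding a new vertex $y_j$ and reflecting $(\emptyset,\{y_j\})$ with weight $\delta$. Doing so at most twice, we ensure that $X''=\bigcup_jX_j''$ satisfies $3\mid\delta|X''|$. If $3\mid\lambda$, this already holds by \eqref{eq:local}.

The set $X''$ is a coclique. Reflect all the ports $(\{y_j\},X_j'')$ with weight $\lambda-\delta$ and a common image $Z$, of order $\lambda-1$. The exceptional edges now join $Z$ to $X''$ and have depth $\lambda-\delta$. Two vertices in different sets $X_j''$ have exactly $Z$ as their set of common neighbours. For large $h_0$ we have $|X''|\geqslant|D|m>2\delta\lambda$. By Lemma~\ref{lem:F} and Theorem~\ref{thm:SS}, we can add a $\delta$-regular $1$-graph on $X''$ with no edge inside any $X_j''$. Its edges have depth $1+|Z|=\lambda$, the exceptional edges gain depth $\delta$, and no other depth changes.

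We have obtained a $\lambda$-graph. For each $H$, the vertices outside $\mathcal C$ fall into $O(1)$ cocliques of order at most $\lambda$, on each of which the degree and the set of neighbours in $\mathcal C$ are constant. No edge joins cocliques that belong to different cliques $H$. There are at most $v/m=O(v/\lambda)$ cliques $H$, and they have $O(1)$ different orders. Hence this graph is an $O(1)$-scaffold, as required.
\end{proof}

\section{On non-existence}\label{sec:non}

The next result follows from a standard sampling argument, and it proves Theorem~\ref{thm:ERG}(ii).

\begin{proposition}\label{pro:non}
Every edge-regular graph with parameters $(v,k,\lambda)$ satisfies $k/\lambda\leqslant200f(v/\lambda)$.
\end{proposition}
\begin{proof}
We may assume that $v/\lambda\geqslant100$. Choose $n=\lfloor v/(6\lambda)\rfloor$ vertices uniformly at random. Call a triangle \emph{good} if its vertices are chosen and no other chosen vertex forms a triangle with one of its edges. Each of the $vk\lambda/6$ triangles is good with probability at least
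\[
\frac{n(n-1)(n-2)}{v^3}\Bigl(1-\frac{3\lambda n}{v}\Bigr)\geqslant\frac{n^3}{4v^3}.
\]
The good triangles form a $1$-graph on the chosen vertices. Its expected average degree is at least $k\lambda n^2/(4v^2)\geqslant k/(200\lambda)$.
\end{proof}

A Neumaier graph with nexus $1$ has $\lambda=s-2$ and $v/\lambda\leqslant3k$. Proposition~\ref{pro:non} and Lemma~\ref{lem:scale} give $k/s\leqslant200f(3k)\leqslant7200f(k)$, which proves Theorem~\ref{thm:one}(ii).

\section{Concluding remarks}\label{sec:end}

For fixed $e$ and $s\geqslant3$, each valency $k=(s-1)(6ej+1)$ with $j\geqslant1$ gives an admissible tuple. Since $f(k)=o(k)$, Theorems~\ref{thm:Neu} and~\ref{thm:one} yield the following dichotomy.

\begin{corollary}\label{cor:dich}
Let $e\geqslant1$, and fix $s$ sufficiently large in terms of $e$. There are infinitely many strictly Neumaier graphs with an $e$-regular clique of order $s$ if and only if $e\geqslant2$.
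\end{corollary}

Strongly regular graphs behave quite differently. If such a graph has an $e$-regular clique of order $s\geqslant e+2$, then its complement is primitive, with smallest eigenvalue $e-s$ and with $\mu=(v-s)\binom{s-e}{2}/\binom s2$. Neumaier~\cite{Neu79} proved that a primitive strongly regular graph with integral smallest eigenvalue $-m$ has $\mu\leqslant m^3(2m-3)$. Hence $v$ is bounded in terms of $s$.

Our constants are large, so the results do not decide the small open cases in \cite{ADZ}. We have also not treated $k<s^2$ when $e\geqslant2$, and our construction needs $s$ to be much larger than $e$.

\medskip
\textbf{Question A.} For which pairs $(e,s)$ are there infinitely many strictly Neumaier graphs? Is it enough that $e\geqslant2$ and that $s/e$ exceeds an absolute constant?
\medskip

By Theorem~\ref{thm:ERG}, the closure of the set of points $(k/v,\lambda/k)$ arising from edge-regular graphs has non-empty interior. The theorem gives no information when $\lambda/k$ is large.

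\medskip
\textbf{Question B.} What is the supremum of $\lambda/k$ on this interior?

\end{document}
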